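\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}

\title{Quasi-kernels in split graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasi-kernel of a digraph is an independent set that every vertex can reach in at most two steps. Erd\H{o}s and Sz\'ekely conjectured that a sink-free digraph always has a quasi-kernel containing at most half of its vertices. For split digraphs, Langlois, Meunier, Rizzi, Vialette, and Zhou obtained the ratio $2/3$, and Nguyen, Scott, and Seymour then obtained the ratio $1/2$ by a longer argument.

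This note gives a self-contained one-page proof of the ratio $1/2$, and hence of both results. The quasi-kernel is described explicitly, and its size is bounded by counting pairs of vertices.
\end{abstract}

\maketitle

\section{Introduction}

An independent set $Q$ of a digraph $D$ is a \emph{kernel} if every vertex of $D$ can reach $Q$ along at most one arc, and a \emph{quasi-kernel} if every vertex can reach $Q$ along at most two arcs. A directed triangle has no kernel. By contrast, Chv\'atal and Lov\'asz~\cite{CL} proved that every digraph has a quasi-kernel. How small it can be chosen is the subject of a conjecture of Erd\H{o}s and Sz\'ekely~\cite{ES} dating from 1976.

\begin{conjecture}[Small quasi-kernel conjecture]\label{conj}
If a digraph $D$ has no sink, then some quasi-kernel of $D$ has at most $\frac12|V(D)|$ vertices.
\end{conjecture}

To our knowledge, the conjecture remains open. The settled cases include semicomplete multipartite and quasi-transitive digraphs~\cite{HH}, digraphs with a kernel~\cite{vH}, and $4$-colorable digraphs~\cite{KLS}; see~\cite{survey} for a survey.

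This note is about \emph{split} digraphs, those whose vertex set is the disjoint union of a clique and an independent set of the underlying graph. Ai, Gerke, Gutin, Yeo, and Zhou~\cite{AGGYZ} proved Conjecture~\ref{conj} for the \emph{one-way} split digraphs, in which no arc enters the independent set. The first bound for all split digraphs is the main theorem of Langlois, Meunier, Rizzi, Vialette, and Zhou~\cite{LMRVZ}: every sink-free split digraph $D$ has a quasi-kernel with at most $\frac23|V(D)|$ vertices. Their proof treats the one-way case first, then decomposes $D$ by means of a matching and compares two quasi-kernels. Nguyen, Scott, and Seymour~\cite{NSS} improved the ratio to $1/2$. They study a smallest counterexample, through two lemmas and a five-step case analysis.

Two further proofs work in the larger class of \emph{break} digraphs, where the independent set is replaced by an acyclic set. Both rest on a weighted theorem about neighborhoods of quasi-kernels, proved by induction in~\cite{NSS}. Ai, Huang, Liu, Tang, and Xu~\cite{AHLTX} derive the ratio $2/3$ from it by a matching argument. Ai, Gutin, Liu, and Meng~\cite{AGLM} derive the ratio $1/2$ by a general transfer theorem based on alternating paths. (In~\cite{AGLM,AHLTX,NSS}, these results are stated for digraphs without opposite arcs, and with all arcs reversed.)

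Our contribution is a short direct proof of the following statement, which contains the theorem of~\cite{LMRVZ}.

\begin{theorem}\label{thm:main}
If $D$ is a sink-free split digraph, possibly with opposite arcs, then some quasi-kernel of $D$ has at most $\frac12|V(D)|$ vertices.
\end{theorem}

The bound is that of Nguyen, Scott, and Seymour, and only the proof is new. It is given in Section~\ref{sec:small}, after an example recalling that the ratio is optimal. It uses no earlier result, no induction, no matching, and no reduction to the one-way case.

Several of its ideas come from earlier work, the closest being~\cite{NSS}. There, a \emph{problem} for a clique vertex $v$ is an outneighbor of $v$ in the independent set that reaches in at most two steps neither $v$ nor any non-neighbor of $v$. The plan of selecting one such vertex for each $v$ that has one, charging it to $v$, and averaging over the remaining vertices is due to~\cite{NSS}, as is the inclusion in Lemma~\ref{lem:proxy}\ref{it:out}. The count of pairs at the end of our proof is a form of the averaging used in~\cite{LMRVZ} for one-way split digraphs. The last step of Claim~\ref{cl:qk} is the classical argument for the existence of a king in a tournament~\cite{Landau}.

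The simplification comes from dropping the condition on non-neighbors and letting the selected vertex stand in for $v$. A clique vertex for which nothing is selected is then reached in at most two steps by all its neighbors in the independent set. As a result, a single construction serves all clique vertices, and the strong quasi-kernels, the reduction of a smallest counterexample, and the auxiliary covering sets of~\cite{NSS} are no longer needed.

\subsection*{Notation and terminology}

Digraphs are finite, nonempty, and loopless. We write $u\to v$ when $(u,v)$ is an arc. Two vertices $u$ and $v$ are \emph{adjacent} if $u\to v$ or $v\to u$, or both. A \emph{clique} is a set of pairwise adjacent vertices, and an \emph{independent set} is a set of pairwise non-adjacent vertices. The set of outneighbors of $v$ is $N^+(v)$, and $v$ is a \emph{sink} if this set is empty.

For a set $S$ of vertices, $N^-[S]$ consists of the vertices that lie in $S$ or have an outneighbor in $S$. A vertex is \emph{close} to $S$ if there is a directed path of length at most two (possibly zero) from it to a vertex of $S$. ``Close to $v$'' means close to $\{v\}$.

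\section{Small quasi-kernels}\label{sec:small}

\subsection{Tightness of the ratio}

The following example is taken from~\cite{LMRVZ} and plays no role in the proof of Theorem~\ref{thm:main}. Start with a tournament on $2t+1$ vertices, all of outdegree $t\geq1$. For each of its vertices $u$, add $t$ new vertices, each incident with a single arc, directed to $u$. This gives a sink-free split digraph $D_t$ with $2t^2+3t+1$ vertices, and the next proposition shows that no ratio below $1/2$ holds for all $D_t$.

\begin{proposition}[\cite{LMRVZ}]
Every quasi-kernel of $D_t$ has at least $t^2+1$ vertices.
\end{proposition}

\begin{proof}
No arc leaves the tournament, so a quasi-kernel $Q$ contains exactly one of its vertices, say $v$. Each of the $t^2$ new vertices attached to $N^+(v)$ is close neither to $v$ nor to any other new vertex, and so belongs to $Q$.
\end{proof}

\subsection{A short proof of the $1/2$-bound}

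Let $D$ be a split digraph, partitioned into a clique $K$ and an independent set $I$. We give each $v\in K$ a \emph{proxy} $v^*$, as follows. If $v$ has an outneighbor in $I$ that is not close to $v$, then $v^*$ is one such outneighbor. Otherwise, $v^*\coloneqq v$. Different vertices may have the same proxy.

\begin{lemma}\label{lem:proxy}
For every $v\in K$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:out} $N^+(v^*)\subseteq N^+(v)$;
\item\label{it:close} every vertex of $I$ adjacent to $v^*$ is close to $v^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v^*=v$, both items follow at once from the definition. If $v^*\in I$, then \ref{it:close} is vacuous, and any outneighbor $w$ of $v^*$ lies in $K$. As $v^*$ is not close to $v$, we have neither $w=v$ nor $w\to v$. Hence $v\to w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that every vertex of $K$ is adjacent to a vertex of $I$, since any other vertex of $K$ can be moved to $I$. As $D$ has an arc, $K\neq\varnothing$. Fix the proxies, let $M$ be the set of those that lie in $I$, and let $X\coloneqq I\setminus M$. For $v\in K$, define
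\begin{align*}
P_v&\coloneqq\{v^*\}\cup\{m\in M\colon m\text{ is not adjacent to }v^*\},\\
C_v&\coloneqq K\cap N^-[P_v],\\
R_v&\coloneqq\{x\in X\colon x\text{ has no outneighbor in }C_v\}.
\end{align*}
Choose $z\in K$ with $|R_z|$ minimum and, subject to this, with $|C_z|$ maximum. We show that $Q\coloneqq P_z\cup R_z$ is the required set.

\begin{claim}\label{cl:qk}
The set $Q$ is a quasi-kernel of $D$.
\end{claim}

\begin{proof}
A vertex of $R_z$ is not close to $z^*$, so it is not adjacent to $z^*$, by Lemma~\ref{lem:proxy}\ref{it:close}. No vertex of $P_z$ is adjacent to $z^*$ either, and $Q\setminus\{z^*\}\subseteq I$. Thus $Q$ is independent. Every vertex of $X$ lies in $R_z$ or is close to $P_z$. To deal with $K\cup M$, we take $u\in K$ and show that both $u$ and $u^*$ are close to $P_z$.

Suppose that $u^*\in M$. If $u^*\in P_z$, we are done since $u\to u^*$. Otherwise $u^*$ is adjacent to $z^*$, so it reaches $z^*$ in one or two steps by Lemma~\ref{lem:proxy}\ref{it:close}. Then so does $u$, by Lemma~\ref{lem:proxy}\ref{it:out}.

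Suppose that $u^*=u$. If $u$ is not close to $P_z$, then $u$ is not in $C_z$ and has no outneighbor in $C_z$. Since $K$ is a clique, every vertex of $C_z$ has an arc to $u\in P_u$, and so $C_u\supseteq C_z\cup\{u\}$. This gives $R_u\subseteq R_z$ and $|C_u|>|C_z|$, against the choice of $z$.
\end{proof}

\begin{claim}\label{cl:pair}
For all $u,v\in K$, possibly equal, we have $u\in C_v$ or $v\in C_u$.
\end{claim}

\begin{proof}
If $u^*$ and $v^*$ are adjacent, say $u^*\to v^*$, then $u\to v^*$ by Lemma~\ref{lem:proxy}\ref{it:out}, and $u\in C_v$. If they are not adjacent, then they are equal or one of them, say $u^*$, lies in $M$. Either way $u^*\in P_v$, and again $u\in C_v$.
\end{proof}

It remains to bound $|Q|$. Since $P_z$ consists of proxies, $|P_z|\leq|K|$.

Suppose first that $X=\varnothing$, so that $Q=P_z$. The independent set $Q$ has at most one vertex in $K$, and if it has one, then it misses a vertex of $I$ adjacent to it. Hence $|Q|\leq|I|$, and $2|Q|\leq|K|+|I|=|V(D)|$.

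Suppose now that $X\neq\varnothing$. As $D$ is sink-free, each $x\in X$ has an outneighbor $f(x)\in K$. By Claim~\ref{cl:pair}, no $x,y\in X$, equal or distinct, satisfy both $x\in R_{f(y)}$ and $y\in R_{f(x)}$. Therefore
\[
|X|\,|R_z|\leq\sum_{y\in X}|R_{f(y)}|\leq\binom{|X|}{2},
\]
that is, $2|R_z|\leq|X|-1$. Together with $|P_z|\leq|K|$ and $|P_z|\leq|M|+1$, this yields
\[
2|Q|=2|P_z|+2|R_z|\leq|K|+(|M|+1)+(|X|-1)=|V(D)|.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGGYZ}
J.~Ai, S.~Gerke, G.~Gutin, A.~Yeo, and Y.~Zhou, \emph{Results on the small quasi-kernel conjecture}, Discrete Math. \textbf{346} (2023), no.~7, 113435.

\bibitem{AGLM}
J.~Ai, G.~Gutin, X.~Liu, and X.~Meng, \emph{Small and large quasi-kernels: a weighted transfer theorem}, arXiv:2610.23487 (2026).

\bibitem{AHLTX}
J.~Ai, T.~Huang, X.~Liu, C.~Tang, and Z.~Xu, \emph{Quasi-kernels in hereditary classes and applications to break digraphs}, arXiv:2606.16571 (2026).

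\bibitem{CL}
V.~Chv\'atal and L.~Lov\'asz, \emph{Every directed graph has a semi-kernel}, Hypergraph Seminar, Lecture Notes in Math., vol.~411, Springer, 1974, p.~175.

\bibitem{survey}
P.~L. Erd\H{o}s, E.~Gy\H{o}ri, T.~R. Mezei, N.~Salia, and M.~Tyomkyn, \emph{On the small quasi-kernel conjecture}, arXiv:2307.04112 (2023).

\bibitem{ES}
P.~L. Erd\H{o}s and L.~A. Sz\'ekely, \emph{Two conjectures on quasi-kernels} (Open problem no.~4), Fete of Combinatorics and Computer Science, Bolyai Soc. Math. Stud., vol.~20, Springer, 2010, pp.~357--358.

\bibitem{HH}
S.~Heard and J.~Huang, \emph{Disjoint quasi-kernels in digraphs}, J. Graph Theory \textbf{58} (2008), no.~3, 251--260.

\bibitem{vH}
A.~van Hulst, \emph{Kernels and small quasi-kernels in digraphs}, arXiv:2110.00789 (2021).

\bibitem{KLS}
A.~V. Kostochka, R.~Luo, and S.~Shan, \emph{Towards the small quasi-kernel conjecture}, Electron. J. Combin. \textbf{29} (2022), no.~3, P3.49.

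\bibitem{Landau}
H.~G. Landau, \emph{On dominance relations and the structure of animal societies. III. The condition for a score structure}, Bull. Math. Biophys. \textbf{15} (1953), 143--148.

\bibitem{LMRVZ}
H.~Langlois, F.~Meunier, R.~Rizzi, S.~Vialette, and Y.~Zhou, \emph{Quasi-kernels in split graphs}, Discrete Appl. Math. \textbf{361} (2025), 236--243; arXiv:2312.15519.

\bibitem{NSS}
T.~Nguyen, A.~Scott, and P.~Seymour, \emph{Distant digraph domination}, Electron. J. Combin. \textbf{33} (2026), no.~1, P1.32; arXiv:2409.05039.

\end{thebibliography}

\end{document}
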